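\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

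\begin{document}
\title[Double cosets of spherical subgroups]
{On double cosets of spherical subgroups in reductive algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yakimov classified the double cosets of two spherical subgroups of
$G_1\times G_2$ that are built from isomorphisms between Levi factors. We extend
their theorem in two steps. First, we give an explicit classification, with
stabilizers and dimensions, for any two subgroups of a reductive group $G$ that are
induced from involutions of Levi factors. Second, in characteristic zero, we treat
two arbitrary spherical subgroups $H$ and $K$. We prove that finitely many translates
of tori meet all $(H,K)$ double cosets, and we determine the exact number of
parameters on which the double cosets depend. In particular, $H\backslash G/K$ is
finite if and only if every adjoint orbit meeting both $\h^\perp$ and $\fk^\perp$ is
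nilpotent. For arbitrary closed subgroups, the number of additional parameters is at
most the sum of the two complexities, and this bound is sharp.
\end{abstract}
\maketitle

\section{The setup}\label{setup}

\subsection{Induced symmetric subgroups}
Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$.
Choose a Borel subgroup $B=TU$ with maximal torus $T$. Let $W$ be the Weyl group, and
let $\Delta\supset\Delta^+\supset\Gamma$ be the sets of all, positive, and simple
roots. The root subgroup of $\alpha$ is written $U^\alpha$. A subset
$D\subset\Gamma$ gives a standard parabolic subgroup $P_D=M_DU_D$, and $\Delta_D$ is
the root system of $M_D$. For any parabolic subgroup $P$, let $U_P$ be its unipotent
radical, $P_\ad$ the adjoint group of $P/U_P$, and $\pi_P\colon P\to P_\ad$ the
projection.

\begin{definition}\label{def}
A \emph{partial involution} of $G$ is a pair $x=(P,\theta)$, where $P$ is a parabolic
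subgroup and $\theta$ is an automorphism of the abstract group $P_\ad$ which permutes
its Borel subgroups and satisfies $\theta^2=1$. In characteristic $2$ we also require
that $\theta$ map no simple factor of $P_\ad$ to itself. Put
\[
P^\theta=\{p\in P\mid \theta\pi_P(p)=\pi_P(p)\}.
\]
An \emph{induced symmetric subgroup of type $x$} is an abstract subgroup $H$ of
$P^\theta$ containing all unipotent elements of $P^\theta$. We call $H$
\emph{algebraic} if $\theta$ is a morphism, $H$ is closed, and $\pi_P(H)$ has finite
index in $(P_\ad)^\theta$.
\end{definition}

A closed subgroup is \emph{spherical} if it has finitely many orbits on $G/B$.
Algebraic induced symmetric subgroups are spherical, by the Bruhat decomposition and
\cite{Sp1}.

\subsection{Examples}\label{examples}
Definition \ref{def} covers parabolic subgroups and symmetric subgroups in
characteristic $\neq2$. Over $\mathbb C$ it also covers real forms, and the
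stabilizers of points in the De Concini--Procesi compactification of any symmetric
variety \cite{DP}.

It covers, in all characteristics, the groups $R_{\mathcal A}\subset G_1\times G_2$
of Lu and Yakimov \cite{LY1}. Such a group is attached to an isometry
$a\colon A_1\to A_2$ between sets of simple roots of $G_1$ and $G_2$. It lies in
$P=P_{A_1}\times P_{A_2}$ and contains $U_P$. By \cite[Lemma 3.2]{LY1}, its image in
$P_\ad$ is the graph of an abstract isomorphism
$f\colon(P_{A_1})_\ad\to(P_{A_2})_\ad$ that matches root subgroups according to $a$.
By \cite[Lemma 3.4]{LY1}, it is induced symmetric for
$\theta(m_1,m_2)=(f^{-1}m_2,fm_1)$.

\subsection{Main problem}
The theorem of \cite{LY1} thus concerns two involutions that both interchange the
factors of one decomposition $G=G_1\times G_2$. We consider three successively wider
problems.

{\em 1.) Classify the $(H,K)$ double cosets, and find their stabilizers and
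dimensions, for any two induced symmetric subgroups.

2.) Parametrize the double cosets of any two spherical subgroups, and decide when they
are finite in number.

3.) Determine what remains true for two arbitrary closed subgroups.}

We solve the first problem in the sense of \cite{LY1}, by an explicit reduction to
pairs of involutions of Levi subgroups. Our answers to the other two are in
characteristic zero and are less explicit; see Remark \ref{limits}.

\subsection{Motivation and earlier work}
The classification of \cite{LY1} contains Lusztig's description of the diagonal orbits
in the wonderful group compactification \cite{Lu}, and it was designed for the study
of the Belavin--Drinfeld Poisson structures. Both subjects lead to general
involutions. One meets them on passing from group compactifications to those of
symmetric varieties, and in Delorme's classification of Manin triples \cite{De}.

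The theory of \cite{LY1} was developed further by Lu and Yakimov \cite{LY2}, who
found the closure relations of the pieces, and by He \cite{He} and Springer
\cite{Sp2}. Pink, Wedhorn and Ziegler \cite{PWZ} allowed isogenies of Levi factors
and disconnected groups. All these papers concern identifications between two Levi
factors. Springer \cite{Sp3} studied analogues of Lusztig's decomposition for
symmetric varieties. His work may overlap with special cases of Theorem \ref{main1},
and we claim no novelty for such cases. Double cosets of two symmetric subgroups were
described by Matsuki \cite{Ma}; see also \cite{HS,Mi}. They take the place of the
twisted conjugacy classes of \cite{LY1}.

For two general spherical subgroups, the closest result known to us is that of
Aizenbud, Gourevitch and Minchenko \cite{AGM}: the nilpotent covectors conormal to
double cosets form a variety of dimension $\dim G$. See also Li \cite{Li}. We know of
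no earlier result that parametrizes all the double cosets in this generality.

Our solution of the first problem uses a decreasing sequence of parabolic subgroups,
an idea taken from \cite{Lu}. Its combinatorics resembles that of the clans of
Crawley-Boevey \cite{CB}. The new step is the factorization of a unipotent group in
Proposition \ref{levi}. For the other two problems there are no involutions to work
with, and we use instead a Hamiltonian torus action on a variety \'etale over $T^*G$.
Such actions go back to Guillemin and Sternberg \cite{GS}, and Knop \cite{Kn1,Kn2}
used them to study the generic orbits of a reductive group. We apply them to every
family of double cosets, however degenerate.

\subsection{Organization of the paper}
The results are stated in \S\ref{results}. Section \ref{prp} prepares the solution of
the first problem, which is completed in \S\ref{proof1}. Sections \ref{facts} and
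\ref{proof2} treat the other two problems, and are independent of \S\ref{prp} and
\S\ref{proof1}.

\subsection{Notation}
Lie algebras are denoted by German letters, and identity components by a superscript
$\circ$. A \emph{Levi subgroup} is a Levi factor of a parabolic subgroup. The group $G$
acts on partial involutions by conjugation, written $x\mapsto gx$. An induced
symmetric subgroup of type $x$ fixes $x$.

For an algebraic group $R$ acting on a variety $X$, the \emph{modality} $\md(R,X)$ is
the maximum, over all irreducible $R^\circ$-stable subvarieties, of the codimension of
a general $R^\circ$-orbit in the subvariety. For closed subgroups $H,K\subset G$ we
put $\md(H\backslash G/K)=\md(H\times K,G)$. This is the number of parameters on which
the double cosets depend.

\section{Statements of the main results}\label{results}

In \S\S\ref{reduced}--\ref{dimension}, and in \S\S\ref{prp}--\ref{proof1}, $H$ and $K$
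are induced symmetric subgroups of types $x=(P,\theta)$ and $y=(Q,\sigma)$.

\subsection{Reduced pairs}\label{reduced}
A Levi subgroup $M$, for instance a maximal torus, is \emph{$x$-stable} if
$M\subset P$ and $\theta\pi_P(M)=\pi_P(M)$. Put
\[
\V_x=\{v\in G\mid vTv^{-1}\text{ is $x$-stable}\}.
\]
By Lemma \ref{tori}, $H\backslash\V_x/T$ is in bijection with $H\backslash G/B$.

Each $v\in\V_x$ defines a map $\theta_v$ from $\Delta\sqcup\{+\infty,-\infty\}$ to
itself, which fixes the two symbols $\pm\infty$. We set $\theta_v\alpha=\pm\infty$ if
$vU^{\pm\alpha}v^{-1}\subset U_P$. For any other root $\alpha$, we let $\theta_v\alpha$
be the root $\beta$ with
$\theta\pi_P(vU^\alpha v^{-1})=\pi_P(vU^\beta v^{-1})$. The maps $\sigma_v$,
$v\in\V_y$, are defined in the same way.

Let $(v_1,v_2)\in\V_x\times\V_y$, and let $\Delta(v_1,v_2)$ be the largest subset of
$\Delta$ that is stable under $\theta_{v_1}$ and $\sigma_{v_2}$. The maps
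$\sigma_{v_2}\theta_{v_1}$ and $\theta_{v_1}\sigma_{v_2}$ are mutually inverse partial
bijections of $\Delta$, and $\Delta(v_1,v_2)$ is their set of periodic points. So for
a root $\alpha\notin\Delta(v_1,v_2)$ and $n\gg0$, the elements
\[
\epsilon_1(\alpha)=(\sigma_{v_2}\theta_{v_1})^n\alpha,\qquad
\epsilon_2(\alpha)=(\theta_{v_1}\sigma_{v_2})^n\alpha
\]
lie in $\{\pm\infty\}$ and do not depend on $n$. They change sign with $\alpha$.

Fix a decomposition $\Delta=\Delta_1\sqcup\Delta_2$ into mutually orthogonal subsets.
One may always take $\Delta_2=\emptyset$; the choice only affects the normalization of
the representatives.

\begin{definition}
The pair $(v_1,v_2)$ is \emph{reduced} if $\epsilon_i(\alpha)=+\infty$ for $i=1,2$ and
all positive roots $\alpha\in\Delta_i\setminus\Delta(v_1,v_2)$. We will see that then
$\Delta(v_1,v_2)=\Delta_D$ for a subset $D=D(v_1,v_2)$ of $\Gamma$. Two reduced pairs
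$(v_1,v_2)$ and $(v_1',v_2')$ are \emph{equivalent} if they have the same set $D$, and
$v_1'\in Hv_1M_D$ and $v_2'\in Kv_2M_D$.
\end{definition}

Let $\cR$ be a set of representatives of the equivalence classes. Being reduced
depends only on the image of the pair in $(H\backslash G/B)\times(K\backslash G/B)$,
and $\cR$ embeds in this product. In particular $\cR$ is finite when $H$ and $K$ are
algebraic.

\subsection{Classification of double cosets}
For a reduced pair with set $D$, put
\[
H_D=M_D\cap v_1^{-1}Hv_1,\qquad K_D=M_D\cap v_2^{-1}Kv_2 .
\]
These groups depend on the pair and not only on $D$. By Lemma \ref{tori} they are of
types $(M_D,\theta')$ and $(M_D,\sigma')$ in $M_D$. Thus they come from two involutions
of the whole adjoint group of $M_D$.

\begin{theorem}\label{main1}
Let $H$ and $K$ be any two induced symmetric subgroups of $G$. Then
\[
G=\bigsqcup_{(v_1,v_2)\in\cR}Hv_1M_Dv_2^{-1}K,\qquad D=D(v_1,v_2).
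\]
For each $(v_1,v_2)\in\cR$, the map $m\mapsto Hv_1mv_2^{-1}K$ induces a bijection from
$H_D\backslash M_D/K_D$ onto the set of $(H,K)$ double cosets in $Hv_1M_Dv_2^{-1}K$.
\end{theorem}

\begin{example}
We recover the main theorem of \cite{LY1}, in the notation of that paper. Let
$H=R_{\mathcal A}$ and $K=R_{\mathcal C}$ be attached to $a\colon A_1\to A_2$ and
$c\colon C_1\to C_2$, and let $\Delta_i$ be the root system of $G_i$. By
\cite[Proposition 8.1]{LY1} we may take $v_1=(\dot w,\dot w_2)$ with
$w\in{}^{A_1}W_1$. In a reduced pair, $\theta_{v_1}$ sends no positive root of $G_1$ to
$-\infty$, and so $w=1$. Likewise $v_2=(\dot w_1^{-1},1)$. Then
\[
\theta_{v_1}=w_2^{-1}a\ \text{ on }\Delta_{A_1},\qquad
\sigma_{v_2}=w_1c^{-1}\ \text{ on }\Delta_{C_2}.
\]
Since $\epsilon_2\theta_{v_1}=\epsilon_1$ and $\epsilon_1\sigma_{v_2}=\epsilon_2$, these
two maps preserve positivity outside $\Delta_D$. Using the Weyl group of $M_D$, we pass
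to an equivalent pair for which they also preserve it on $\Delta_D$. This means that
$w_1\in W_1^{C_1}$ and $w_2\in{}^{A_2}W_2$. Conversely, all such $(w_1,w_2)$ give
reduced pairs. They are inequivalent, because the equivalence class determines
$w_1W_{C_1}$ and $W_{A_2}w_2$. The representatives in Theorem \ref{main1} are now
$(m_1\dot w_1,\dot w_2m_2)$, and the theorem becomes \cite[Proposition 5.4]{LY1}, which
is shown there to be equivalent to \cite[Theorem 2.2]{LY1}.
\end{example}

\subsection{Stabilizers and a dimension formula}\label{dimension}
Fix a reduced pair. Join two distinct roots in $\Delta\setminus\Delta_D$ by an edge if
$\theta_{v_1}$ or $\sigma_{v_2}$ interchanges them. The components of this graph are
paths, which we call \emph{strings}. An \emph{end} of a string is a pair
$(\alpha,\theta)$ with $\theta_{v_1}\alpha\in\{\alpha,\pm\infty\}$, or a pair
$(\alpha,\sigma)$ with $\sigma_{v_2}\alpha\in\{\alpha,\pm\infty\}$, where $\alpha$
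belongs to the string. Each string has two ends, and the value at one of them at least
is infinite. The end $(\alpha,\theta)$ is \emph{positive} if
$v_1U^\alpha v_1^{-1}\subset H$, and $(\alpha,\sigma)$ is positive if
$v_2U^\alpha v_2^{-1}\subset K$. Let $n_+$ be the number of strings with two positive
ends, and $n_-$ the number with none.

\begin{theorem}\label{main2}
Let $g=v_1mv_2^{-1}$, where $(v_1,v_2)$ is reduced and $m\in M_D$. Then
\[
v_1^{-1}(H\cap gKg^{-1})v_1=(H_D\cap mK_Dm^{-1})\ltimes N_m
\]
for a subgroup $N_m$ of $U_D$. If $H$ and $K$ are algebraic, then $\dim N_m=n_+$ and
\[
\codim_G HgK=n_-+\codim_{M_D}H_DmK_D .
\]
\end{theorem}

\subsection{Arbitrary spherical subgroups}\label{spherical}
In the rest of this section, and in \S\S\ref{facts}--\ref{proof2}, the characteristic
is zero and $H,K$ are closed subgroups of $G$. Let $\langle\,,\rangle$ be the trace
form on $\g$ of a faithful representation of $G$. It is nondegenerate, and it is
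rational and positive definite on the cocharacter lattice of $T$. Let
$\chi\colon\g\to\ft/W$ be the adjoint quotient, and define
\[
V_g=(\h+\Ad_g\fk)^\perp,\qquad r(H,K)=\max_{g\in G}\dim\chi(V_g).
\]

\begin{theorem}\label{main3}
Let $H$ and $K$ be any two spherical subgroups of $G$. There are finitely many elements
$u_j,v_j\in G$, subtori $A_j\subset T$ with $\dim A_j\le r(H,K)$, and smooth
irreducible locally closed subsets $Y_j\subset A_j$, with the following properties.

1) The sets $X_j=Hu_jY_jv_j^{-1}K$ are smooth and locally closed, and
$G=\bigsqcup_jX_j$. In particular,
\[
G=\bigcup_jHu_jA_jv_j^{-1}K .
\]

2) Every double coset in $X_j$ has codimension $\dim Y_j$ in $X_j$, and meets
$u_jY_jv_j^{-1}$ in a finite set.

3) One has $\max_j\dim Y_j=\md(H\backslash G/K)=r(H,K)$.
\end{theorem}

By 3), tori of smaller dimension would not suffice. Knop \cite{Kn1} proved that
$\dim\chi(\h^\perp)$ equals $\rk G/H$, the rank of the lattice of weights of the
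$B$-eigenfunctions in $\Bbbk(G/H)$. Also, $\chi(V_g)$ is a point exactly when $V_g$
consists of nilpotent elements. Hence 3) gives the following.

\begin{corollary}
For spherical subgroups $H$ and $K$,
\[
\md(H\backslash G/K)\le\min(\rk G/H,\ \rk G/K).
\]
The set $H\backslash G/K$ is finite if and only if every adjoint orbit that meets both
$\h^\perp$ and $\fk^\perp$ is nilpotent.
\end{corollary}

\subsection{Arbitrary closed subgroups}
The \emph{complexity} $c(H)$ is the least codimension of an $H$-orbit in $G/B$. We
will use Vinberg's theorem \cite{Vi} that
\begin{equation}\label{vinberg}
\md(H\backslash G/B)=c(H).
\end{equation}
In particular $H$ is spherical if and only if $c(H)=0$, a result also due to Brion
\cite{Br}.

\begin{theorem}\label{main4}
For any two closed subgroups $H$ and $K$ of $G$,
\[
r(H,K)\le\md(H\backslash G/K)\le r(H,K)+c(H)+c(K).
\]
Moreover, there are finitely many subtori $A_j\subset T$ of dimension at most $r(H,K)$,
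and subvarieties $F_j\subset G\times G$ of dimension at most $c(H)+c(K)$, such that
\[
G=\bigcup_j\ \bigcup_{(u,v)\in F_j}HuA_jv^{-1}K .
\]
\end{theorem}

\begin{example}
The lower bound is attained for $K=G$. The upper bound is attained for $H=K=\{1\}$. It
is also attained for $K=B$ and any $H$, since $r(H,B)=0$. So the equality
$\md(H\backslash G/K)=r(H,K)$ holds for all spherical $K$ if and only if $H$ is
spherical.

In Theorem \ref{main3}, 3), one cannot replace $r(H,K)$ by the dimension of
$\chi(\h^\perp)\cap\chi(\fk^\perp)$. For $G=GL_2$, $H=\{\mathrm{diag}(t,1)\}$ and
$K=SL_2$, this intersection is a curve, while $G=HK$.
\end{example}

\begin{remark}\label{limits}
The data in Theorem \ref{main3} are found by Noetherian induction and are not
canonical. We do not prove that every $Y_j$ can be taken open in $A_j$, or that the
finite sets in 2) are orbits of a finite group. We also do not know whether the
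covering by tori persists in characteristic $p>0$. The formula in 3) does not: for
$G=\mathbb G_m^2$, $H=\{(t,t)\}$ and $K=\{(t,t^{p+1})\}$, one has $G=HK$ but $\h=\fk$.
\end{remark}

\section{Properties of partial involutions}\label{prp}

\subsection{Intersections of parabolic subgroups}
We use the following standard facts; see \cite[\S2.8]{Car} and \cite[\S14]{Bo}. Let $S$
and $S'$ be parabolic subgroups, and let $E=S\cap S'$. Then $E$ contains a maximal
torus of $G$, and is generated by it and the root subgroups common to $S$ and $S'$. We
have $E=M\ltimes N$. Here $N=(E\cap U_S)(E\cap U_{S'})$ is the unipotent radical, and
$M$ is the intersection of the Levi factors of $S$ and $S'$ that contain the torus.
These groups $M$ are Levi subgroups of $G$. We call them the Levi factors of $E$, and
$N$ permutes them simply transitively. A closed subgroup of $N$ normalized by the torus
is a product of root subgroups. Finally, $\pi_S(E)$ is a parabolic subgroup of $S_\ad$
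with unipotent radical $\pi_S(S\cap U_{S'})$.

These notions can be defined in terms of the abstract group and its set of Borel
subgroups. Indeed, the parabolic subgroups are the subgroups containing a Borel
subgroup, and $U_S$ is the intersection of the groups $U_{B'}=[B',B']$ for
$B'\subset S$. The maximal tori are the minimal intersections of two Borel subgroups.
The root subgroups of a maximal torus are the minimal nontrivial intersections of the
$U_{B'}$ with $B'$ containing it, and two of them are opposite when no such $U_{B'}$
contains both. So the automorphism $\theta$ in Definition \ref{def} respects all of
these notions, and it preserves the set of unipotent elements.

\subsection{One partial involution}
Write $\pi=\pi_P$.

\begin{lemma}\label{fixed}
Let $S$ be a parabolic subgroup of $P_\ad$, let $E'=S\cap\theta(S)$, and let $N'$ be the
unipotent radical of $E'$.

1) The group $E'$ has $\theta$-stable Levi factors. An element of $N'$ conjugating one
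of them to another is fixed by $\theta$.

2) If $I\subset N'$ is normal in $E'$, and $I$ and $\theta(I)$ are closed, then
$\theta(I)\subset(N')^\theta I$.
\end{lemma}

\begin{proof}
Let $J\subset N'$ be a closed $\theta$-stable normal subgroup of $E'$. We claim that
every $w\in J$ with $\theta(w)=w^{-1}$ has the form $\theta(s)^{-1}s$ with $s\in J$. In
characteristic $\ne2$, squaring is a bijection of $J$, and we take $s=w^{1/2}$. In
characteristic $2$, write $P_\ad=G'\times\theta(G')$, where $G'$ is a product of simple
factors. Since $J$ is a product of root subgroups, $J=(J\cap G')\times\theta(J\cap G')$,
and we take for $s$ the first component of $w$.

It follows that a principal homogeneous $J$-set with a compatible involution $\theta$
has a fixed point. Indeed, if $\theta(t)=wt$, then $\theta(w)=w^{-1}$, and $st$ is fixed.
Apply this to $J=N'$ and the set of Levi factors of $E'$. This gives the first
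assertion of 1), and the second holds because the action is free.

For 2), take $J=I\cap\theta(I)$ and $w\in I$. The elements $w$ and $\theta(w)$ commute
modulo $J$. Hence the coset $\theta(w)wJ$ is $\theta$-stable, and so it contains a fixed
point $f$. Then $\theta(w)\in fI$.
\end{proof}

For symmetric subgroups, part 2) of the next lemma is in \cite{Sp1}.

\begin{lemma}\label{tori}
1) Let $M$ be an $x$-stable Levi subgroup. Then $\theta$ induces a partial involution
$(M,\theta')$ of $M$, and $H\cap M$ is of this type. Moreover, $M$ contains an
$x$-stable maximal torus.

2) The natural map $H\backslash\V_x/T\to H\backslash G/B$ is bijective.
\end{lemma}

\begin{proof}
1) The group $M_\ad$ is the quotient of $\pi(M)$ by its center, so $\theta$ induces an
involution $\theta'$ of it. The Borel subgroups of $\pi(M)$ are its intersections with
the Borel subgroups of $P_\ad$ that contain one of its maximal tori. So $\theta'$
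permutes the Borel subgroups, and it inherits the condition in characteristic $2$. If
$w\in M^{\theta'}$ is unipotent, then $\pi(w)$ and $\theta\pi(w)$ are unipotent and differ
by a central element of $\pi(M)$. Hence they are equal, and $w\in H$. Lemma \ref{fixed},
applied to a Borel subgroup of $M_\ad$, gives a $\theta'$-stable maximal torus. Its
preimage in $M$ is $x$-stable.

2) We must show that each Borel subgroup $B'$ of $G$ contains an $x$-stable maximal
torus, which is unique up to conjugation by $H\cap B'$. The group $B''=\pi(B'\cap P)$
is a Borel subgroup of $P_\ad$. Its $\theta$-stable maximal tori are the $\theta$-stable
Levi factors of $B''\cap\theta(B'')$. They exist by Lemma \ref{fixed}, and they lift to
maximal tori of $B'\cap P$. Two $x$-stable maximal tori of $B'$ are conjugate by a
unipotent element $w\in B'\cap P$. Now $\pi(w)$ is the only unipotent element of $B''$
that conjugates the image of the first to that of the second. By Lemma \ref{fixed} it is
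fixed by $\theta$, and so $w\in H$.
\end{proof}

\subsection{Two partial involutions}
For a parabolic subgroup $S$ of $G$, define the parabolic subgroup
\[
\Phi_x(S)=\pi^{-1}\bigl(\theta\pi(P\cap S)\bigr),
\]
and define $\Phi_y(S)$ similarly. Put
\[
P_0=Q_0=G,\qquad P_{n+1}=\Phi_x(Q_n),\qquad Q_{n+1}=\Phi_y(P_n).
\]
Since $\Phi_x$ and $\Phi_y$ preserve inclusions, both sequences decrease. Let
$P_\infty=P_\infty(x,y)$ and $Q_\infty=Q_\infty(x,y)$ be their eventual values. Put
$E=P_\infty\cap Q_\infty$, and let $N$ be the unipotent radical of $E$.

\begin{lemma}\label{move}
If a Levi subgroup $M$ is both $x$-stable and $y$-stable, then all $P_n$ and $Q_n$
contain $M$. They do not change when $(x,y)$ is replaced by $(mx,m'y)$ with
$m,m'\in M$.
\end{lemma}

\begin{proof}
If $S\supset M$, then $\Phi_x(S)\supset M$, and therefore
$\Phi_{mx}(S)=m\Phi_x(m^{-1}Sm)m^{-1}=\Phi_x(S)$. The same holds for $y$. Now use
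induction on $n$.
\end{proof}

\begin{proposition}\label{levi}
1) $N=(N\cap H)(N\cap K)$.

2) The group $E$ has a Levi factor $M$ that is both $x$-stable and $y$-stable. Any two
such factors are conjugate under $N\cap H\cap K$.

3) For such $M$, one has $H\cap K=(M\cap H\cap K)\ltimes(N\cap H\cap K)$.
\end{proposition}

\begin{proof}
Since $P_\infty=\Phi_x(Q_\infty)$ contains $\ker\pi$, we have
\[
\pi(E)=\pi(P_\infty)\cap\pi(P\cap Q_\infty)=\pi(P_\infty)\cap\theta\pi(P_\infty).
\]
So Lemma \ref{fixed} applies to $E'=\pi(E)$. Its unipotent radical is $N'=\pi(N)$, and
its Levi factors are the images of those of $E$. By Definition \ref{def}, the preimage
of $(N')^\theta$ in $N$ is $N\cap H$.

1) Put $I_n=E\cap U_{P_n}$ and $I_n'=E\cap U_{Q_n}$. These are closed normal subgroups
of $E$ contained in $N$. They are trivial for $n=0$, and $I_nI_n'=N$ for large $n$.
Comparing root subgroups for a maximal torus of $E$, we get
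\[
\pi(I_{n+1})=E'\cap\pi(U_{P_{n+1}}),\qquad \pi(I_n')=E'\cap\pi(P\cap U_{Q_n}).
\]
By the definition of $P_{n+1}$, we have $\pi(U_{P_{n+1}})=\theta\pi(P\cap U_{Q_n})$. Hence
$\pi(I_{n+1})=\theta\pi(I_n')$, and Lemma \ref{fixed}, 2) gives
$I_{n+1}\subset(N\cap H)I_n'$. Interchanging $x$ and $y$ and taking inverses, we get
$I_{n+1}'\subset I_n(N\cap K)$. Therefore
\[
I_{n+1}I_{n+1}'\subset(N\cap H)\,I_nI_n'\,(N\cap K),
\]
and 1) follows by induction.

2) By Lemma \ref{fixed}, 1), the $x$-stable Levi factors of $E$ form one orbit of
$N\cap H$. Likewise the $y$-stable ones form one orbit of $N\cap K$. Recall that $N$
acts simply transitively on all Levi factors. So the two orbits meet by 1), and their
intersection is one orbit of $N\cap H\cap K$.

3) The group $H\cap K$ fixes $x$ and $y$. Hence it normalizes $P_\infty$ and $Q_\infty$,
and so it lies in $E$. It permutes the Levi factors in 2), and the normalizer of $M$ in
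$E$ is $M$. The assertion now follows from 2).
\end{proof}

\section{Proofs of Theorem \ref{main1} and Theorem \ref{main2}}\label{proof1}

\subsection{The parabolic subgroup attached to a pair}

\begin{lemma}\label{roots}
Let $(v_1,v_2)\in\V_x\times\V_y$. For the pair $(v_1^{-1}x,v_2^{-1}y)$, the groups
$P_\infty$ and $Q_\infty$ have a common Levi factor containing $T$, with root system
$\Delta(v_1,v_2)$. The roots of $U_{P_\infty}$ are those with $\epsilon_1=+\infty$, and the
roots of $U_{Q_\infty}$ are those with $\epsilon_2=+\infty$.
\end{lemma}

\begin{proof}
For $S\supset T$, a root $\alpha$ is a root of $\Phi_{v_1^{-1}x}(S)$ exactly when
$\theta_{v_1}\alpha$ is $+\infty$ or a root of $S$. By induction, $\alpha$ is a root of
$P_{2n}$ exactly when $(\sigma_{v_2}\theta_{v_1})^n\alpha\neq-\infty$. The same holds for
$Q_{2n}$ and $\theta_{v_1}\sigma_{v_2}$. Since $\epsilon_i(-\alpha)=-\epsilon_i(\alpha)$, the
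lemma follows.
\end{proof}

Let $(x,y)$ be arbitrary, and let $M$ be as in Proposition \ref{levi}. By Lemmas
\ref{tori} and \ref{move}, we can move $y$ by an element of $M$, without changing
$P_\infty$ or $Q_\infty$, so that some maximal torus of $M$ is stable for both partial
involutions. Lemma \ref{roots} then shows that $M$ is a Levi factor of both $P_\infty$
and $Q_\infty$.

Let $G^{(i)}$ be the normal subgroup generated by the $U^\alpha$ with
$\alpha\in\Delta_i$. Define $S(x,y)$ to be the parabolic subgroup that agrees with
$P_\infty$ on $G^{(1)}$ and with $Q_\infty$ on $G^{(2)}$. It contains $E$, it has $M$ as a
Levi factor, and it depends $G$-equivariantly on $(x,y)$. By Lemma \ref{roots}, a pair
$(v_1,v_2)$ is reduced if and only if $S(v_1^{-1}x,v_2^{-1}y)\supset B$. In that case this
group is $P_D$ for some $D$, and $\Delta(v_1,v_2)=\Delta_D$.

\subsection{Proof of Theorem \ref{main1}}
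Let $g\in G$. Apply Proposition \ref{levi} to the subgroups $H$ and $gKg^{-1}$, of types
$x$ and $gy$, to obtain $M$. Choose $v\in G$ and $D\subset\Gamma$ with
$S(x,gy)=vP_Dv^{-1}$ and $M=vM_Dv^{-1}$. By Lemma \ref{tori}, there are $m_1,m_2\in M_D$
such that
\[
v_1=vm_1\in\V_x,\qquad v_2=g^{-1}vm_2\in\V_y .
\]
Lemma \ref{move} gives $S(v_1^{-1}x,v_2^{-1}y)=S(v^{-1}x,v^{-1}gy)=P_D$. Thus $(v_1,v_2)$ is
reduced, and $g\in v_1M_Dv_2^{-1}$. The set $Hv_1M_Dv_2^{-1}K$ depends only on the
equivalence class of the pair. So the sets in the theorem cover $G$.

Conversely, suppose that $g=v_1mv_2^{-1}$ with $(v_1,v_2)$ reduced and $m\in M_D$. The set
$\Delta_D$ is stable under $\theta_{v_1}$ and $\sigma_{v_2}$, so $M_D$ is stable for
$v_1^{-1}x$ and $v_2^{-1}y$. By Lemma \ref{move}, $S(x,gy)=v_1P_Dv_1^{-1}$, and $v_1M_Dv_1^{-1}$
is one of the Levi factors of Proposition \ref{levi}, 2) for $(x,gy)$.

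Now let $(v_1,v_2)$ and $(v_1',v_2')$ lie in $\cR$, with sets $D$ and $D'$, and suppose that
\[
g=v_1mv_2^{-1}=(hv_1')\,m'\,(kv_2')^{-1}
\]
for some $h\in H$, $k\in K$, $m\in M_D$ and $m'\in M_{D'}$. The pair $(hv_1',kv_2')$ is
reduced, so the preceding paragraph applies to both expressions. It gives $D=D'$. By
Proposition \ref{levi}, 2), there is $n\in H\cap gKg^{-1}$, lying in $S(x,gy)$, such that
$nhv_1'$ and $v_1$ conjugate $(P_D,M_D)$ to the same pair. Hence $nhv_1'=v_1a$ for some
$a\in M_D$. Substituting this in the formula for $g$, we get
\[
(g^{-1}ng)\,k\,v_2'=v_2b,\qquad b=m^{-1}am'\in M_D .
\]
Thus the two pairs are equivalent, and so they are equal. It follows that $a\in H_D$,
$b\in K_D$, and $m'=a^{-1}mb\in H_DmK_D$. Finally, all elements of $H_DmK_D$ clearly give
the same $(H,K)$ double coset. \qed

\subsection{Proof of Theorem \ref{main2}}
Put $H'=v_1^{-1}Hv_1$ and $K'=v_2^{-1}Kv_2$, and apply Proposition \ref{levi} to $H'$ and
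$mK'm^{-1}$. By Lemmas \ref{move} and \ref{roots}, we may take $M=M_D$, and the roots of
$N$ are those with $\epsilon_1=\epsilon_2=+\infty$. In particular $N\subset U_D$. This proves
the first assertion, with $N_m=N\cap H'\cap mK'm^{-1}$. The set $\Psi_N$ of roots of $N$ is
the union of the strings that have no end with value $-\infty$.

Let $H$ and $K$ be algebraic. For a union of strings $\Psi$, let $e_\theta(\Psi)$ be the
number of its $\theta_{v_1}$-edges plus the number of its positive ends of the form
$(\alpha,\theta)$. Define $e_\sigma(\Psi)$ likewise. Conjugating $x$, we may assume that
$v_1=1$. The kernel of $\pi$ is the product of $U_P\subset H'$ and a subgroup of $T$. Hence
\begin{align*}
\dim H'-\dim H_D&=\dim U_P+\dim(P_\ad)^\theta-\dim\pi(M_D)^\theta
 =e_\theta(\Delta\setminus\Delta_D),\\
\dim(N\cap H')&=\dim(N\cap U_P)+\dim\pi(N)^\theta=e_\theta(\Psi_N).
\end{align*}
In each line the last equality comes from counting fixed vectors in the Lie algebra.
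This is valid because the fixed point schemes are smooth; in characteristic $2$ they
are graphs of isomorphisms. The analogous formulas hold for $K'$. They also hold for
$mK'm^{-1}$, since $m$ normalizes $M_D$ and $N$.

For one string $\Psi$ with $s$ positive ends, we have
$e_\theta(\Psi)+e_\sigma(\Psi)-|\Psi|=s-1$. Every string in $\Psi_N$ has $s\ge1$, and every
string with $s=2$ lies in $\Psi_N$. So Proposition \ref{levi}, 1) gives
\[
\dim N_m=e_\theta(\Psi_N)+e_\sigma(\Psi_N)-|\Psi_N|=n_+ .
\]
Summing over all strings, we obtain
\[
\dim H+\dim K-\dim G=\dim H_D+\dim K_D-\dim M_D+n_+-n_- .
\]
Subtracting this from $\dim(H\cap gKg^{-1})=\dim(H_D\cap mK_Dm^{-1})+n_+$ gives the
formula for the codimension. \qed

\section{Some facts on the cotangent bundle of $G$}\label{facts}

We return to the setting of \S\ref{spherical}. The symplectic form $\omega$ of a
cotangent bundle is the differential of its Liouville form.

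\subsection{Two bounds on the rank of $\omega$}
Let $I$ be an isotropic subspace for an alternating form on a vector space $\Pi$. Then
\begin{equation}\label{linalg}
2\rk(I\to\Pi^*)\ \le\ \text{rank of the form}\ \le\ 2\codim_\Pi I .
\end{equation}
Both inequalities follow by passing to the quotient of $\Pi$ by the kernel of the form.
Recall also that a $2$-form on a smooth irreducible variety has its largest rank on a
dense open set.

\begin{lemma}\label{rank1}
Let a connected group $R$ act on a smooth variety $X$, and let $\phi\colon Y\to T^*X$ be a
morphism from a smooth variety. Suppose that the moment map is constant on $\phi(Y)$,
with a value fixed by $R$. Then $\phi^*\omega$ has rank at most $2\md(R,X)$ at every point.
\end{lemma}

\begin{proof}
We may assume that $Y$ is irreducible. Replacing $Y$ by $R\times Y$, we may also assume
that $\phi$ is equivariant. Let $f\colon Y\to X$ be the induced map, and let $y\in Y$ be
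general. The space $\ker df_y$ is isotropic. The tangent space of $Ry$ lies in the kernel
of $\phi^*\omega$, because the moment map is constant. So the sum of these two spaces is
isotropic. Its codimension is $\dim\overline{f(Y)}-\dim Rf(y)\le\md(R,X)$. Now apply
\eqref{linalg}.
\end{proof}

Identify $T_gG$ and $T_g^*G$ with $\g$ by right translation and the trace form. The
Liouville form at $(g,\xi)$ is $\langle\xi,dg\,g^{-1}\rangle$. The tangent space of $HgK$ at
$g$ is $O_g=\h+\Ad_g\fk$, and the zero fiber of the moment map of $H\times K$ is
\[
\Lambda=\{(g,\xi)\mid\xi\in V_g\}.
\]
Consider the map
\begin{equation}\label{uv}
G\times G\times\g\to T^*G,\qquad(u,v,\eta)\mapsto(uv^{-1},\Ad_u\eta).
\end{equation}
The Liouville form pulls back to
\begin{equation}\label{liouville}
\langle\eta,u^{-1}du\rangle-\langle\eta,v^{-1}dv\rangle ,
\end{equation}
and the preimage of $\Lambda$ is given by
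\begin{equation}\label{conditions}
\Ad_u\eta\in\h^\perp,\qquad\Ad_v\eta\in\fk^\perp .
\end{equation}

\begin{lemma}\label{rank2}
Let $\phi=(g,\xi)\colon Y\to\Lambda$ be a morphism from a smooth variety such that
$\chi(\xi)$ is constant. Then $\phi^*\omega$ has rank at most $2c(H)+2c(K)$ at every point.
\end{lemma}

\begin{proof}
We may assume that $Y$ is irreducible. Write $\chi(\xi)=\chi(t)$ with $t\in\ft$. By the
Jordan decomposition, every value of $\xi$ is conjugate to an element of $t+\fu$. In
characteristic zero, pulling back by a dominant morphism preserves the generic rank of
a form. Replace $Y$ by the smooth locus of a component of
$\{(y,u)\mid\Ad_u^{-1}\xi(y)\in t+\fu\}$ that dominates $Y$. Then $\phi$ lifts through
\eqref{uv} to a morphism $(u,v,\eta)$ with $\eta\in t+\fu$.

Regard $(u,\eta)$ as a morphism to $T^*G$ in the left trivialization. The first term of
\eqref{liouville} is the pullback of the Liouville form. Let $H^\circ\times B$ act on $G$ by
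left and right translations. By \eqref{conditions}, its moment map takes the constant
value $(0,-\langle t,\cdot\rangle|_\fb)$ on $(u,\eta)$, and this value is fixed by
$H^\circ\times B$. By Lemma \ref{rank1} and \eqref{vinberg}, the differential of the first
term has rank at most $2c(H)$. Likewise that of the second term has rank at most $2c(K)$.
\end{proof}

\begin{remark}
For spherical $H,K$ and $t=0$, the lemma says that the nilpotent part of $\Lambda$ is
isotropic; compare \cite{AGM,Li}. A remark in the introduction to the arXiv version of
\cite{AGM} asserts, without proof, that this fails for $H=K=GL_2\times GL_2\subset GL_4$.
For symmetric subgroups, however, isotropy can be confirmed independently. By the
finiteness of the number of nilpotent orbits \cite{KR}, the nilpotent part of $\Lambda$
is a finite union of $(H\times K)$-saturations of sets $Z_G(\xi)g\times\{\xi\}$. The Liouville
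form vanishes on these, because a nilpotent element is orthogonal to its centralizer.
\end{remark}

\subsection{A Hamiltonian torus action}
Let $M$ be a standard Levi subgroup with connected center $Z$. Let $\fm'$ be the set of
$\eta\in\fm$ for which $\ad\,\eta$ is invertible on $\g/\fm$. Put
\[
\cM=(G\times G\times\fm')/M,\qquad m\cdot(u,v,\eta)=(um^{-1},vm^{-1},\Ad_m\eta).
\]
The map $\cM\to T^*G$ induced by \eqref{uv} is \'etale, because $G\times_M\fm'\to\g$ is.
Thus $\cM$ is symplectic, and $H\times K$ acts on it by left multiplication on $(u,v)$. For
$\ell=[u,v,\eta]\in\cM$, put $p(\ell)=uv^{-1}$, and let $\lambda(\ell)$ be the orthogonal
projection of $\eta$ to $\fz$.

The torus $Z$ acts on $\cM$ by
\[
a\cdot[u,v,\eta]=[ua,v,\eta].
\]
This action preserves $\lambda$, the form \eqref{liouville}, and the conditions
\eqref{conditions}. For each subtorus $A\subset Z$, the quotient $q_A\colon\cM\to\cM/A$
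exists and is a principal $A$-bundle. Indeed, $A\times M$ acts on $G\times G$ through the
closed subgroup $\{(am,m)\}$.

For $z\in\fz$, let $z_\ell\in T_\ell\cM$ be the corresponding tangent vector. Identify
$\ker dp_\ell$ with $T^*_{p(\ell)}G=\g$. For $\zeta\in\ker dp_\ell$ and $w\in T_\ell\cM$, we have
\begin{equation}\label{omega}
\omega(\zeta,w)=\langle\zeta,dp(w)\rangle,\qquad
\omega(w,z_\ell)=\langle d\lambda(w),z\rangle,\qquad dp(z_\ell)=\Ad_uz .
\end{equation}
The second formula holds because the invariant form \eqref{liouville} takes the value
$\langle\lambda,z\rangle$ on $z_\ell$. Together the three formulas give
\begin{equation}\label{dlambda}
\langle d\lambda(\zeta),z\rangle=\langle\zeta,\Ad_uz\rangle .
\end{equation}

\subsection{Families of double cosets}\label{families}
By a \emph{family} we mean a smooth irreducible locally closed subset $X\subset G$ that is
a union of $(H^\circ\times K^\circ)$-orbits of one dimension. The part $\Lambda_X$ of $\Lambda$
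over $X$ is then a vector bundle.

Every $\xi\in\g$ is conjugate to an element $\eta$ whose semisimple part $\eta_s$ has a
standard Levi subgroup $M$ as its centralizer. For this $M$ we have $\eta\in\fm'$ and
$\eta_s\in\fz$. There are finitely many $M$. So for one of them, the subset
$\{\eta_s\in\fz\}$ of the preimage of $\Lambda_X$ in $\cM$ dominates $\Lambda_X$. This subset is
closed, being defined by the nilpotency of $\eta-\lambda$. The preimage is \'etale over
$\Lambda_X$, and hence the subset contains a connected component $L$ of the preimage.

Fix such $M$ and $L$. The variety $L$ is smooth and irreducible. It is stable under
$H^\circ\times K^\circ$ and under scaling of $\eta$. On $L$ we have $\lambda=\eta_s$, and so
$\chi(\lambda)=\chi(\xi)$. The map $p\colon L\to X$ is smooth, and the kernel of its
differential at a point over $g$ is $V_g$.

\begin{lemma}\label{tangent}
Let $\ell=[u,v,\eta]\in L$, $g=p(\ell)$, and $z\in\fz$. Then $z_\ell\in T_\ell L$ if and only if
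$\Ad_uz\in T_gX$.
\end{lemma}

\begin{proof}
Let $I\subset T_\ell\cM$ be the sum of $(\h\oplus\fk)\ell$ and the subspace $(T_gX)^\perp$ of
$\ker dp_\ell$. The first summand is $\omega$-orthogonal to $T_\ell L$ because the moment map of
$H\times K$ vanishes on $L$. The second is $\omega$-orthogonal to $T_\ell L$ by \eqref{omega}.
Moreover,
\[
\dim I\ge\dim O_g+\dim G-\dim X=\codim_\cM L .
\]
Hence $T_\ell L$ is the $\omega$-orthogonal of $I$. The vector $z_\ell$ is orthogonal to the
first summand, since $\lambda$ is $(H\times K)$-invariant. By \eqref{omega}, it is orthogonal to
the second exactly when $\Ad_uz\in T_gX$.
\end{proof}

Call a subspace of $\ft$ \emph{rational} if it is the Lie algebra of a subtorus. A morphism
from an irreducible variety to a Grassmannian of $\ft$ whose values are all rational is
constant. Indeed, a nonconstant ratio of Pl\"ucker coordinates would take all but
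finitely many values in $\Bbbk$. For $H=K$ and $g=1$, the next lemma is contained in
\cite{Kn1}.

\begin{lemma}\label{rational}
For every $g\in G$ there is a rational subspace $\fa_g\subset\ft$ with
$\overline{\chi(V_g)}=\chi(\fa_g)$.
\end{lemma}

\begin{proof}
Take $X=H^\circ gK^\circ$, with $M$ and $L$ as above. For $\ell\in L$ we have
$T_\ell L=(\h\oplus\fk)\ell+V_{p(\ell)}$. So \eqref{dlambda} and Lemma \ref{tangent} show that,
for $z\in\fz$,
\begin{equation}\label{iff}
z\perp d\lambda(T_\ell L)\iff\Ad_uz\in O_{p(\ell)}\iff z_\ell\in T_\ell L .
\end{equation}
Choose a dense open subset $L'\subset L$ on which $\lambda$ and $q_Z$ are smooth morphisms onto
smooth locally closed subvarieties, and put $C=\lambda(L')$.

For $\ell\in L'$, the variety $\{a\in Z\mid a\ell\in L'\}$ is a fiber of $q_Z|_{L'}$, and so it is
smooth. By \eqref{iff} and the invariance of $\lambda$, its tangent space at every point is
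the translate of
\[
\mathfrak n=\fz\cap(T_{\lambda(\ell)}C)^\perp .
\]
Thus the invariant vector fields from $\mathfrak n$ preserve the ideal of the closure of each
of its components. In characteristic zero it follows that the stabilizer of this closure
in $Z$ has Lie algebra containing $\mathfrak n$. By dimension the two are equal. Hence
$\mathfrak n$ is rational, and so is $T_{\lambda(\ell)}C$.

The tangent space of $C$ is therefore constant, and $\overline{\lambda(L)}=\overline C$ is a
translate of a rational subspace $\fa_g$. Being stable under scaling, it equals $\fa_g$.
Finally, $\chi(\lambda(L))$ is dense in $\chi(V_g)$, and $\chi|_\ft$ is a finite morphism.
\end{proof}

\section{Proofs of Theorem \ref{main3} and Theorem \ref{main4}}\label{proof2}

Write $r=r(H,K)$ and $c=c(H)+c(K)$.

\subsection{The main step}
We first show that a torus accounts for all but $c$ of the directions in which a family
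moves transversally to the double cosets.

\begin{proposition}\label{key}
Let $X$ be a family, with $M$ and $L$ as in \S\ref{families}. There are a subtorus
$A\subset Z$ with $\dim A\le r$, and a dense open subset $L'\subset L$, such that for all
$\ell=[u,v,\eta]\in L'$ and $g=p(\ell)$:

1) $O_g\cap\Ad_u\fa=0$;

2) the codimension $\delta$ of $T_gX\cap(O_g+\Ad_u\fa)$ in $T_gX$ is at most $c$.
\end{proposition}

\begin{proof}
Let $L'$ be the open set on which $d\lambda_\ell(V_{p(\ell)})$ has the largest dimension. Take
$\ell\in L'$, and let $L_0$ be the component of $L\cap p^{-1}(g)$ through $\ell$. It is \'etale
over $V_g$. By Lemma \ref{rational}, the irreducible set $\overline{\lambda(L_0)}\subset\ft$ has
image $\chi(\fa_g)$ in $\ft/W$. So it equals $w\fa_g$ for some $w\in W$. The space
$d\lambda_\ell(V_g)$ is contained in $w\fa_g$. Its dimension is at least the generic rank of
$\lambda|_{L_0}$, by the choice of $L'$. Hence $d\lambda_\ell(V_g)=w\fa_g$.

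This subspace is rational and depends algebraically on $\ell\in L'$. It is therefore the Lie
algebra $\fa$ of one subtorus $A\subset Z$, and $\dim A\le r$. We have also shown that
$\lambda(L')\subset\fa$. Thus
\begin{equation}\label{onto}
d\lambda(V_g)=d\lambda(T_\ell L)=\fa\qquad\text{for all }\ell\in L'.
\end{equation}
If $z\in\fa$ and $\Ad_uz\in O_g$, then $z\perp\fa$ by \eqref{dlambda}. The trace form is
nondegenerate on rational subspaces, so $z=0$. This proves 1).

By \eqref{onto}, the fiber of $\lambda|_{L'}$ through $\ell$ is smooth. Let $\Pi$ be its tangent
space at $\ell$. By Lemma \ref{rank2}, $\omega|_\Pi$ has rank at most $2c$. By \eqref{onto} again,
$T_\ell L=\Pi+V_g$, and so $dp(\Pi)=T_gX$. The subspace $I=\Pi\cap V_g$ is isotropic, and
\eqref{dlambda} gives $I=(O_g+\Ad_u\fa)^\perp$. By \eqref{omega}, the rank of $I\to\Pi^*$ is that
of the pairing between $I$ and $T_gX$, which is $\delta$. Now \eqref{linalg} gives $\delta\le c$.
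\end{proof}

We next pass from tangent spaces to double cosets.

\begin{proposition}\label{cover}
Let $X$ and $A$ be as in Proposition \ref{key}.

1) There is a subvariety $F\subset G\times G$ with $\dim F\le c$ such that
$\bigcup_{(u,v)\in F}HuAv^{-1}K$ contains a dense open subset of $X$.

2) If $c=0$, there are $u,v\in G$ and a smooth irreducible locally closed subset
$Y\subset A$ such that $uYv^{-1}\subset X$ and $T_gX=O_g\oplus T_g(uYv^{-1})$ for all
$g\in uYv^{-1}$.
\end{proposition}

\begin{proof}
Shrink $L'$ so that $q_A$ maps it smoothly onto a smooth locally closed subvariety of
$\cM/A$. Let $\widehat L$ be the preimage of $L'$ in $G\times G\times\fm'$. Fix
$f_0=(u,v,\eta)\in\widehat L$, and put $g=uv^{-1}$. The map $\widehat L\to X$ is smooth. So we can
choose a smooth subvariety $\widehat F\subset\widehat L$ through $f_0$, of dimension $\delta\le c$,
whose tangent space at $f_0$ maps onto a complement to $T_gX\cap(O_g+\Ad_u\fa)$ in $T_gX$.

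Since $q_A$ is a principal bundle, the variety
\[
Y=\{(f,a)\in\widehat F\times A\mid a\cdot[f]\in L'\}
\]
is isomorphic to the fiber product of $\widehat F$ and $L'$ over $q_A(L')$. This fiber product
is smooth. By Lemma \ref{tangent}, its tangent space at $(f_0,1)$ is
\[
T_{f_0}\widehat F\oplus\{z\in\fa\mid\Ad_uz\in T_gX\}.
\]
As $O_g\subset T_gX$, we have $T_gX\cap(O_g+\Ad_u\fa)=O_g+(T_gX\cap\Ad_u\fa)$. Hence the morphism
\[
H^\circ\times Y\times K^\circ\to X,\qquad(h,f,a,k)\mapsto h\,p(a\cdot[f])\,k,
\]
has surjective differential at $(1,f_0,1,1)$. Its image therefore contains a dense open
subset of $X$. This proves 1), with $F$ the closure of the image of $\widehat F$ in $G\times G$.

If $c=0$, take $\widehat F=\{f_0\}$, so that $Y\subset A$. By Proposition \ref{key}, 1), the direct
sum decomposition in 2) holds at $uv^{-1}$. It is an open condition, because the spaces $O_g$
form a subbundle of $TX$. It remains to replace $Y$ by a small irreducible neighborhood
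of $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main4}}
Proposition \ref{key} gives $\dim X-\dim O_g\le r+c$ for every family $X$ and $g\in X$. This is
the upper bound.

For the lower bound, choose $g$ with $\dim\chi(V_g)=r$, and take $X=H^\circ gK^\circ$. The action
of $Z$ preserves \eqref{conditions}, so it defines a morphism $\phi\colon Z\times L\to\Lambda$. Let
$\ell\in L$ be general. The space $T_\ell L$ is isotropic, because $\Lambda_X$ is the conormal
bundle of $X$. By \eqref{omega}, its pairing with $\fz$ has rank $\dim d\lambda(T_\ell L)=r$. So
$\phi^*\omega$ has rank at least $2r$ at $(1,\ell)$, by \eqref{linalg}. Lemma \ref{rank1}, applied to
the action of $H^\circ\times K^\circ$ on $G$, now gives $r\le\md(H\backslash G/K)$.

For the covering, let $C\subset G$ be nonempty, closed, and $(H\times K)$-stable. It contains a
family $X$ that is open in $C$. Indeed, one can take the points with orbits of the largest
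dimension in a component of the smooth locus of $C$. By Proposition \ref{cover}, 1), one pair
$(A,F)$ covers a nonempty open $(H\times K)$-stable subset of $C$. Remove this subset and
repeat, starting from $C=G$. The process stops because $G$ is Noetherian. \qed

\subsection{Proof of Theorem \ref{main3}}
Now $c=0$, so Theorem \ref{main4} gives $\md(H\backslash G/K)=r$. Let $C$ and $X$ be as in the
last paragraph, and take $u,v,Y$ from Proposition \ref{cover}, 2). The map
$H^\circ\times Y\times K^\circ\to X$ is smooth, so its image is open. The set $HuYv^{-1}K$ is a
finite union of translates of this image. Hence it is open in $C$, smooth, and of pure
dimension $\dim X$. Its double cosets have codimension $\dim Y$.

Every $(H^\circ\times K^\circ)$-orbit in $X$ meets $uYv^{-1}$ transversally and has complementary
dimension, so the intersection is finite. An $(H,K)$ double coset is a finite union of
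$(H^\circ\times K^\circ)$-orbits, and therefore it too meets $uYv^{-1}$ in a finite set.

Remove $HuYv^{-1}K$ from $C$ and repeat, starting from $C=G$. After finitely many steps we
obtain a partition satisfying 1) and 2). Every family has a dense open subset contained in
one of the pieces. Hence $\md(H\backslash G/K)=\max_j\dim Y_j$, which completes the proof
of 3). \qed

\begin{thebibliography}{PWZ}

\bibitem[AGM]{AGM} A. Aizenbud, D. Gourevitch, and A. Minchenko, \emph{Holonomicity of
relative characters and applications to multiplicity bounds for spherical pairs},
Selecta Math. \textbf{22} (2016), arXiv:1501.01479.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Br]{Br} M. Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes
sph\'eriques}, Manuscripta Math. \textbf{55} (1986).

\bibitem[Car]{Car} R. W. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

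\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand
problem}, J. London Math. Soc. \textbf{40} (1989).

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, in
Lecture Notes in Math. \textbf{996}, Springer, 1983.

\bibitem[De]{De} P. Delorme, \emph{Classification des triples de Manin pour les alg\`ebres
de Lie r\'eductives complexes}, J. Algebra \textbf{246} (2001).

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{The Gelfand--Cetlin system and
quantization of the complex flag manifolds}, J. Funct. Anal. \textbf{52} (1983).

\bibitem[He]{He} X. He, \emph{Minimal length elements in some double cosets of Coxeter
groups}, Adv. Math. \textbf{215} (2007), arXiv:math/0611055.

\bibitem[HS]{HS} A. G. Helminck and G. W. Schwarz, \emph{Orbits and invariants associated
with a pair of commuting involutions}, Duke Math. J. \textbf{106} (2001).

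\bibitem[Kn1]{Kn1} F. Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math.
\textbf{99} (1990).

\bibitem[Kn2]{Kn2} F. Knop, \emph{The asymptotic behavior of invariant collective motion},
Invent. Math. \textbf{116} (1994).

\bibitem[KR]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with
symmetric spaces}, Amer. J. Math. \textbf{93} (1971).

\bibitem[Li]{Li} W.-W. Li, \emph{On the regularity of $D$-modules generated by relative
characters}, arXiv:1905.08135.

\bibitem[LY1]{LY1} J.-H. Lu and M. Yakimov, \emph{On a class of double cosets in reductive
algebraic groups}, Int. Math. Res. Not. (2005), no. 13, 761--797, arXiv:math/0410006.

\bibitem[LY2]{LY2} J.-H. Lu and M. Yakimov, \emph{Partitions of the wonderful group
compactification}, Transform. Groups \textbf{12} (2007), arXiv:math/0606579.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Parabolic character sheaves I, II}, Moscow Math. J.
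\textbf{4} (2004).

\bibitem[Ma]{Ma} T. Matsuki, \emph{Double coset decompositions of reductive Lie groups
arising from two involutions}, J. Algebra \textbf{197} (1997).

\bibitem[Mi]{Mi} C. Miebach, \emph{Matsuki's double coset decomposition via gradient maps},
arXiv:0712.3384.

\bibitem[PWZ]{PWZ} R. Pink, T. Wedhorn, and P. Ziegler, \emph{Algebraic zip data},
Doc. Math. \textbf{16} (2011).

\bibitem[Sp1]{Sp1} T. A. Springer, \emph{Some results on algebraic groups with involutions},
in Adv. Stud. Pure Math. \textbf{6}, 1985.

\bibitem[Sp2]{Sp2} T. A. Springer, \emph{An extension of Bruhat's lemma}, J. Algebra
\textbf{313} (2007).

\bibitem[Sp3]{Sp3} T. A. Springer, \emph{Decompositions related to symmetric varieties},
J. Algebra \textbf{329} (2011).

\bibitem[Vi]{Vi} E. B. Vinberg, \emph{Complexity of actions of reductive groups},
Funct. Anal. Appl. \textbf{20} (1986).

\end{thebibliography}
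\end{document}
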